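\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}[1]{(\ref{#1})}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Nonlinear standing waves on thin fat star graphs: Exact number, Morse indices and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive finite-energy solutions of the focusing stationary nonlinear Schr\"odinger equation on a thin planar star-shaped domain with Neumann walls and a potential concentrated at the vertex. Apart from explicit nondegeneracy conditions, the power, the number and widths of the bonds and the shape of the vertex region are arbitrary. No symmetry, minimality or a priori bound is assumed. Each solution lies within $O(\ep)$ of a metric graph solution, where $\ep$ is the thickness, and we compute its Morse index. For a nonzero delta coupling the solutions correspond one-to-one to those of the metric graph. For Kirchhoff coupling they are selected by the harmonic functions of the junction. A thin regular Y-junction carries exactly four positive solutions and a thin cross exactly seven, all linearly unstable. A small enlargement of the Y-junction makes its symmetric wave orbitally stable, although the metric graph limit of this wave is unstable.
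\end{abstract}
\maketitle

\section{Introduction}

Nonlinear waves in branched waveguides and traps are commonly described by the nonlinear Schr\"odinger equation (NLSE) on a metric graph (see the review \cite{KNP}). For star graphs the standing waves are known explicitly \cite{ACFN}, and their Morse indices were found in Refs.~\cite{Kairzhan,KP1,KP2}. The Kirchhoff vertex, which is the one that arises in the absence of a potential, is degenerate. Its half-soliton state has an $(N-1)$-dimensional kernel, where $N$ is the number of bonds, and is nonlinearly unstable \cite{KP1}. For an even number of equal bonds there are also continuous families of shifted states \cite{ACFN,KP2}.

A real network is a fat graph, whose bonds have a small positive width. Its shrinking limit is well understood for linear equations \cite{EP,Grieser}. Kosugi \cite{Kosugi} treated semilinear elliptic equations on bounded thin networks. He proved convergence of uniformly bounded solutions and constructed solutions near nondegenerate solutions of the graph problem. Asymptotic expansions for a semilinear problem in a thin junction were obtained in \cite{MK}, and soliton transmission was studied numerically in \cite{Uecker}. Sobirov, Babajanov and Matrasulov \cite{SBM} considered the cubic NLSE on a three-bond fat graph with a Gaussian vertex potential. Assuming that the solutions and their normal derivatives converge at the ends of the bonds, they derived delta type vertex conditions for the limit. Ground states on fractured strips and open books were reduced to one dimension in \cite{LS}. Most recently, Shakarov \cite{Shakarov} constructed a positive solution on the infinite cross by minimizing among symmetric monotone functions, and proved that it converges to the half-soliton. That construction depends on the symmetries of the cross. As far as we know, the number and the stability of the standing waves on a thin fat star graph have remained open, even for the cross.

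Here we solve this problem for general junctions, under explicit nondegeneracy conditions. We prove that every positive solution is close to a graph solution, find which graph solutions occur and how many times, and compute all Morse indices. This covers the degenerate Kirchhoff case, where the answer depends on the shape of the vertex region however thin the network is.

Several of our tools are standard. Harmonic functions of linear growth are the usual inner solutions in the asymptotics of junctions \cite{Grieser,MK}. Finite-dimensional reductions near the half-soliton, with a cubic reduced energy, were carried out on metric graphs in \cite{KP1,CDPS}. Our a priori bound uses Moser's logarithmic test function \cite{Moser}, and we pass from Morse indices to stability by the methods of \cite{VK,GSS}.

Section II formulates the problem and the result. Section III contains the proof. Section IV applies the result to Y-junctions and to the cross, and Section V concludes.

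\section{Stationary NLSE on a fat star graph}

Let $\Omega\subset\mathbb R^2$ be a connected Lipschitz domain that consists of a bounded vertex region $K$, of area $|K|>0$, and $N\geq2$ disjoint bonds. In its own Cartesian coordinates the $k$th bond is $\Pi_k=\{x>0,\ 0<y<w_k\}$, and its long sides belong to $\partial\Omega$. We put $x=0$ on $K$ and fix $0<\gamma<\pi/\max w_k$. Let $\rho$ be a real function with $|\rho|\leq Ce^{-2\gamma x}$ and $\int_\Omega\rho=1$. The fat graph problem is
\be
-\Delta\psi+(V_{\alpha,\ep}-\mu)\psi-|\psi|^{p-1}\psi=0\ \text{ in }\ep\Omega,\qquad
V_{\alpha,\ep}=-\frac{\alpha}{\ep}\,\rho(\cdot/\ep),
\ee
with Neumann boundary conditions, $p>1$, $\mu<0$ and $\alpha\in\mathbb R$. The Gaussian potential of Ref.~\cite{SBM} is included, after its integral over $\Omega$ is absorbed into $\alpha$. Replacing $(\ep,\alpha)$ by $(\ep|\mu|^{1/2},\alpha|\mu|^{-1/2})$, we may take $\mu=-1$. Then $u=\psi(\ep\,\cdot)$ satisfies
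\be\label{nls}
E(u):=\Delta u+\ep\alpha\rho u+\ep^2g(u)=0\ \text{ in }\Omega,\qquad g(u)=|u|^{p-1}u-u .
\ee
A solution means a weak solution in $H^1(\Omega)$, and all equations on $\Omega$ carry Neumann conditions. For a positive solution put
\[
L_+=-\Delta-\ep\alpha\rho+\ep^2(1-pu^{p-1}),\qquad L_-=-\Delta-\ep\alpha\rho+\ep^2(1-u^{p-1}).
\]
The Morse index of $u$ is the number of negative eigenvalues of $L_+$, and $u$ is nondegenerate if $\ker L_+=0$.

\textit{The metric graph problem.} On $N$ half-lines with coordinate $t=\ep x$ this problem reads
\be\label{graph}
\Phi_k''+g(\Phi_k)=0,\qquad \Phi_1(0)=\dots=\Phi_N(0),\qquad \sum_kw_k\Phi_k'(0)=-\alpha\Phi_1(0).
\ee
Its positive decaying solutions have the form $\Phi_k=\phi(t+a_k)$, where
\[
\phi(t)=(\nu+1)^{1/(2\nu)}\,{\rm sech}^{1/\nu}(\nu t),\qquad \nu=\frac{p-1}2,\qquad \phi'=-\phi\tanh\nu t .
\]
For $\sigma\in\{\pm1\}^N$ write $\sigma\cdot w=\sum\sigma_kw_k$, and let $n_\sigma$ be the number of negative entries. The vertex conditions say that $a=s\sigma$ with $s\geq0$ and $(\sigma\cdot w)\tanh\nu s=\alpha$. We call $\sigma$ \emph{balanced} if $\sigma\cdot w=0$. For $\alpha=0$ the solutions are thus the half-soliton $a=0$ and a continuum $a=s\sigma$ for each balanced $\sigma$. We denote by $s_*>0$ the inflection point of the soliton, so that $\phi(s_*)=1$.

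\textit{Harmonic functions of the junction.} Let $\cH$ be the space of Neumann harmonic functions on $\Omega$ such that
\[
h=j_kx+b_k+O(e^{-\gamma x})\quad\text{on }\Pi_k .
\]
As shown in Section III~A, the slopes $j$ fill the hyperplane $J=\{\sum w_kj_k=0\}$ and determine $h=h_j$ up to a constant. We call $A\in\mathbb R^N$ a \emph{quadrature vector} if
\be\label{quad}
\int_Kh=\sum_kw_k\int_{-A_k}^0(j_kx+b_k)\,dx\qquad\text{for all }h\in\cH .
\ee
In words, the integral of $h$ is unchanged when $K$ is replaced by backward extensions of the bonds of signed lengths $A_k$. This is a system of one linear equation, $\sum w_kA_k=|K|$, and $N-1$ quadratic equations. For $j\in J$ and for balanced $\sigma$ we define
\be\label{Q}
Q_A(j)=\sum_kw_kj_k\big(A_kj_k-b_k(h_j)\big),\qquad
\kappa_\sigma=|K|-\sum_kw_k\sigma_kb_k(h_\sigma).
\ee
These objects depend on $\Omega$ only. Let $n(Q_A)$ be the number of negative squares of the quadratic form $Q_A$.

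\medskip
\noindent\textbf{Theorem.} {\itshape If $\alpha\neq0$, assume that $\alpha\ne\sigma\cdot w$ for all $\sigma$. If $\alpha=0$, assume that $Q_A$ is nondegenerate for every quadrature vector $A$ and that $\kappa_\sigma\neq0$ for every balanced $\sigma$. Then, for all sufficiently small $\ep$, every positive solution of Eq.~\re{nls} is nondegenerate and satisfies
\be\label{shape}
|u-\phi(a_1)|\leq C\ep\ \text{ on }K,\qquad |u-\phi(\ep x+a_k)|\leq C\ep e^{-\gamma x}\ \text{ on }\Pi_k
\ee
for a unique $a\in\mathbb R^N$. The complete list of positive solutions is as follows.

For $\alpha\neq0$:
\begin{itemize}
\item[(a)] One solution for each $\sigma$ with $0<\alpha/(\sigma\cdot w)<1$. It has $a=s\sigma+O(\ep)$, where $\tanh\nu s=\alpha/(\sigma\cdot w)$. Its Morse index is $n_\sigma+1$ if $\alpha>0$ and $n_\sigma$ if $\alpha<0$.
\end{itemize}

For $\alpha=0$:
\begin{itemize}
\item[(b)] One solution for each quadrature vector $A$. It has $a=\ep A+O(\ep^2)$ and Morse index $1+n(Q_A)$. There are at most $2^{N-1}$ of these.
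\item[(c)] One solution for each balanced $\sigma$. It has $a=s_*\sigma+O(\ep)$. Its Morse index is $n_\sigma+1$ if $\kappa_\sigma>0$ and $n_\sigma$ if $\kappa_\sigma<0$.
\end{itemize}

The solutions of index at least two are linearly unstable. For $\alpha=0$ and $p<5$, those of index one are strict local minimizers of the energy at fixed mass, up to phase, and hence orbitally stable.

Finally, for any fixed $M$ and small $\ep$, every nonzero complex solution with $\sup|u|^{p-1}\leq M/\ep$ is a listed solution times a constant phase.}
\medskip

Orbital stability is meant in $H^1$, for $H^1$-continuous solutions of the time-dependent NLSE that conserve mass and energy, throughout their interval of existence.

\section{Analytical treatment of the shrinking limit}

On a bond, $\bar v(x)$ denotes the mean of $v$ over the cross section, and $v^\perp=v-\bar v$. The mean of $v$ over $K$ is $v_K$. Let $X$ be the space with norm $\|v\|_X=\sup e^{\gamma x}|v|$. We fix a smooth function $\chi$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. We write $\chi_k$ for $\chi(x)$ on $\Pi_k$, extended by zero. Constants do not depend on $\ep$ or on the solution.

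We use the local boundedness, H\"older and Harnack estimates for $-\Delta v=Wv$ with $W\in L^2_{\rm loc}$, and the first two also with a bounded source \cite{Serrin}. They hold up to the Lipschitz Neumann boundary, by flattening and reflection. In particular, solutions of Eq.~\re{nls} are continuous on $\overline\Omega$ and tend to zero at infinity, and positive solutions are positive on $\overline\Omega$.

\subsection{The linear problem}

Let $v$ be bounded on $\Pi_k$, with $\bar v=0$, $-\Delta v=f\in L^\infty$ and Neumann conditions on the long sides. Expansion in $\cos(n\pi y/w_k)$, $n\geq1$, gives
\be\label{strip}
v=v_0+Gf,\qquad \|v_0\|_X\leq C\sup_y|v(0,y)| .
\ee
The kernel of $G$ has a logarithmic singularity and decays as $e^{-\pi|x-x'|/w_k}$. Hence $G$ is bounded both on $L^\infty$ and on $X$.

The Poincar\'e inequality on $\{x<1\}$ and integration along the bonds give
\be\label{poinc}
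\int_\Omega e^{-\gamma x/2}|v-v_K|^2+\sum_k\Big(\big|\bar v|_{\Pi_k}(0)-v_K\big|^2+\int_{\Pi_k}|v^\perp|^2\Big)\leq C\int_\Omega|\nabla v|^2 .
\ee
If $f\in X$ and $\int f=0$, the Riesz theorem therefore yields a solution of $-\Delta v=f$ with $\nabla v\in L^2$ and $v_K=0$. By local boundedness, Eq.~\re{strip} and $\bar v''=-\bar f$, we have $v=v_k+O(e^{-\gamma x})$ on $\Pi_k$ with constants $v_k$. All bounds are proportional to $\|f\|_X$.

For $j\in J$, the choice $f=\Delta\sum j_kx\chi_k$ produces $h_j=v+\sum j_kx\chi_k\in\cH$. Green's formula shows that every $h\in\cH$ has $j\in J$, that $j=0$ forces $h$ to be constant, and that
\be\label{sym}
\sum w_kj_k(h)b_k(\tilde h)=\sum w_kj_k(\tilde h)b_k(h)\qquad(h,\tilde h\in\cH).
\ee
Thus $\dim\cH=N$. By Eq.~\re{strip}, a bounded Neumann harmonic function lies in $\cH$, so it is constant.

Green's formula also gives $\int fh=\sum w_kj_kv_k$. If $f$ belongs to
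\[
X_0=\Big\{f\in X:\ \int fh=0\text{ for all }h\in\cH\Big\},
\]
all the $v_k$ are therefore equal and can be subtracted. So $-\Delta$ has a bounded inverse $S:X_0\to X$. Conversely, $r\in X$ and $\Delta r\in X$ imply $\Delta r\in X_0$.

\subsection{A priori estimates}

\textit{A universal bound.} We first show that every positive solution satisfies
\be\label{univ}
\sup u^{p-1}\leq C/\ep .
\ee
Let $v=\ln u$ and $\zeta=(1-\ep|x-n|)_+$, where $n\geq0$ is an integer. Testing Eq.~\re{nls} with $\zeta^2/u$ gives
\[
\int\zeta^2\Big(\tfrac12|\nabla v|^2+\ep^2u^{p-1}\Big)\leq\int\Big(2|\nabla\zeta|^2+(\ep^2+\ep|\alpha\rho|)\zeta^2\Big)\leq C\ep .
\]
Let $U$ be a component of $\{|x-n|<2\}$ and let $v_U$ be the mean of $v$ over $U$. These sets have finitely many shapes. Jensen's inequality gives $e^{(p-1)v_U}\leq C/\ep$. Since $\nabla v$ is bounded in $L^2(U)$, Trudinger's inequality \cite{Trudinger} gives $\int_Uu^q\leq C_qe^{qv_U}$ for every $q>0$. Hence $W=\ep\alpha\rho+\ep^2(u^{p-1}-1)$ is $O(\ep)$ in $L^2(U)$. Local boundedness now gives $u\leq C\|u\|_{L^2(U)}\leq Ce^{v_U}$ on $U\cap\{|x-n|\leq1\}$, which proves \re{univ}.

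\textit{Shape of the solutions.} Consider any sequence of nonzero complex solutions with $\ep\to0$ that obey \re{univ}. We claim that, up to a constant phase, they are eventually positive. We also claim that there are $c>0$ and $a\in\mathbb R^N$, depending on the solution, such that
\be\label{eta}
\sup_K|u-c|+\max_k|\phi(a_k)-c|+\max_k\sup_{\Pi_k}e^{\gamma x}|u-\phi_k|\leq\eta|c|,\qquad \phi_k:=\phi(\ep x+a_k),
\ee
with $\eta\to0$.

Put $c=\sup e^{-\gamma x}|u|$, so that $\|\rho u\|_X\leq Cc$. By \re{univ}, the function $\ep^2g$ has Lipschitz constant $O(\ep)$ on the disc of radius $2\sup|u|$. On $\Pi_k$ we can thus write $\ep^2(g(u)-g(\bar u))=mu^\perp$ with $|m|\leq C\ep$, and
\[
-\Delta u^\perp=\ep\alpha(\rho u)^\perp+(mu^\perp)^\perp .
\]
Insert this into Eq.~\re{strip}. The resulting Neumann series converges both in $L^\infty$ and in $X$, so
\be\label{perp}
\|u^\perp\|_X\leq C\big(\sup_y|u^\perp(0,y)|+\ep c\big)\leq Cc .
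\ee
Consequently $\bar u''+\ep^2g(\bar u)=f$ with $\|f\|_X\leq C\ep c$. The right-hand side of
\[
r(x)=\int_x^\infty(x'-x)\big[f-\ep^2g(\bar u)+\ep^2g(\bar u-r)\big]dx'
\]
is a contraction on the ball $\|r\|_X\leq c$, and its fixed point has $\|r\|_X\leq C\ep c$. The function $U_k=\bar u-r$ solves $U_k''+\ep^2g(U_k)=0$ and tends to zero. Its conserved current and energy vanish, so $U_k=0$ or $U_k=e^{i\theta_k}\phi(\ep x+a_k)$. In both cases
\be\label{slow}
e^{-\ep x}|U_k(0)|\leq|U_k(x)|\leq e^{\ep x}|U_k(0)| .
\ee

It follows that $|u|\leq Cce^{\ep x}$, and that the supremum defining $c$ is attained in a fixed bounded set. Since $|\Delta u|\leq C\ep|u|$, every subsequence of $u/c$ has a further subsequence that converges locally uniformly on $\overline\Omega$ to a bounded Neumann harmonic function. The limit is a constant, of modulus one by the definition of $c$. After a change of phase, $u/c\to1$ locally uniformly.

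Now Eq.~\re{perp} gives $\|u-U_k\|_X=o(c)$ on $\Pi_k$, and $U_k(0)/c\to1$. With \re{slow} this shows that ${\rm Re}\,u>0$ everywhere. Both ${\rm Re}\,u$ and ${\rm Im}\,u$ lie in the $L^2$ kernel of the real operator $-\Delta-\ep\alpha\rho+\ep^2(1-|u|^{p-1})$. A positive eigenfunction is the ground state, which is simple. So $u$ is positive after a further change of phase by $o(1)$. For positive $u$ the $U_k$ are real and positive, and \re{eta} follows.

This reduces the last assertion of the Theorem to the classification of positive solutions. Note that $c$ is bounded by \re{eta}. It could still tend to zero, which would correspond to solitons escaping along the bonds.

\subsection{Vertex conditions and possible limits}

Let $u$ satisfy the Neumann condition and \re{eta}, with $E(u)\in X$. For $h\in\cH$ put $F_h=\int_\Omega E(u)h$. Apply Green's formula on $\{x<L\}$ and let $L\to\infty$. Since $\bar h=j_kx+b_k$ exactly, the boundary term of $\Pi_k$ is, up to $o(1)$, the width $w_k$ times
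\[
(\phi_k'\bar h-j_k\phi_k)(L)=\ep b_k\phi'(a_k)-j_k\phi(a_k)-\ep^2\int_0^Lg(\phi_k)\bar h\,dx .
\]
We obtain the identity
\[
F_h=\sum_kw_k\big[\ep b_k\phi'(a_k)-j_k\phi(a_k)\big]+\ep\alpha\int\rho uh+\ep^2\int_Kg(u)h+\ep^2\sum_k\int_{\Pi_k}\big(g(u)-g(\phi_k)\big)h .
\]
We may assume $\eta\geq\ep$. Then \re{eta} and the bound $|\phi'|\leq C|\phi|$ give
\be\label{F}
F_h=\sum_kw_k\big[\ep b_k\phi'(a_k)-j_k\phi(a_k)\big]+\ep\alpha c\int\rho h+\ep^2g(c)\int_Kh+O\big(\eta|c|(|\alpha|\ep+\ep^2)\big).
\ee

For a solution all $F_h$ vanish. We show next that every sequence of positive solutions with $\ep\to0$ has a subsequence of one of two types. Either $\alpha=0$ and $a=O(\ep)$, or
\be\label{par}
a_k=\sigma_k(s+\ep\ell_k),\qquad \ell_1=0,\quad \ell=O(1),\quad s\to s_0>0,
\ee
where $s_0\sigma$ is one of the limits listed in (a) or (c). Put $c_k=\phi(a_k)$. Equation \re{F} gives $\sum w_kj_kc_k=O(\ep c)$ for $j\in J$, that is, $c_k-c_1=O(\ep c)$. Since $\phi'(s_0)\ne0$, the form \re{par} follows as soon as $a\to s_0\sigma$.

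\textit{The case $\alpha\ne0$.} Taking $h=1$ gives $\sum w_k\tanh\nu a_k\to\alpha$. Since $\tanh^2\nu a_k=1-c_k^{p-1}/(\nu+1)$, along a subsequence $\tanh\nu a_k\to\sigma_k\tau$ with a common $\tau\in[0,1]$. Then $\tau\,\sigma\cdot w=\alpha$, and the hypothesis excludes $\tau=0$ and $\tau=1$. This is a limit of type (a).

\textit{The case $\alpha=0$.} Put $d_k=-\phi'(a_k)$ and $D=\max|d_k|$. Equation \re{F} gives
\begin{align}
\sum w_kd_k&=\ep g(c)|K|+o(\ep c),\label{v1}\\
\sum w_kj_kc_k&=-\ep\sum w_kb_kd_k+O(\ep^2c).\label{v2}
\end{align}
If $D=O(\ep c)$, then $\tanh\nu a_k=d_k/c_k=O(\ep)$, so $a=O(\ep)$. Otherwise pass to a subsequence with $\ep c=o(D)$. Then \re{v2} gives $c_k-c_1=O(\ep D)$. The first integral of the soliton equation yields
\[
d_k^2-d_1^2=-2\int_{c_1}^{c_k}g=\big(-2g(c)+o(c)\big)(c_k-c_1)=O(\ep cD)=o(D^2).
\]
Along a further subsequence, therefore, $d_k/D\to\sigma_k\in\{\pm1\}$ and
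\[
|d_k|-|d_1|=-g(c)\,\frac{c_k-c_1}{D}+o(\ep c).
\]
Dividing \re{v1} by $D$ shows that $\sigma$ is balanced. Using this fact and \re{v2} with $h=h_\sigma$, we find
\[
\sum w_kd_k=\sum w_k\sigma_k\big(|d_k|-|d_1|\big)=\ep g(c)\sum w_k\sigma_kb_k(h_\sigma)+o(\ep c).
\]
Comparison with \re{v1} gives $\kappa_\sigma g(c)/c\to0$. As $\kappa_\sigma\neq0$, we conclude that $c\to1$ and $a\to s_*\sigma$. This is a limit of type (c). In particular, no soliton escapes.

\subsection{Existence and uniqueness}

\textit{Reduction to $N$ equations.} Let $a$ lie in a small complex neighborhood of one of the limits just found, with $\max_k|\phi(a_k)-\phi(a_1)|=O(\ep)$. Put
\[
c=\phi(a_1),\qquad u_a=c+\sum\chi_k(\phi_k-c).
\]
In this subsection $g(u)=u^p-u$ is continued holomorphically to ${\rm Re}\,u>0$. Since $\phi'/\phi$ is bounded in a strip around the real axis, ${\rm Re}\,u_a\geq2\delta e^{-\gamma x}$ for a fixed $\delta>0$. Moreover $\|E(u_a)\|_X=O(\ep)$, because $E(u_a)=\ep\alpha\rho\phi_k$ for $x\geq1$.

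Fix a real bounded projection $P$ of $X$ onto $X_0$. The map
\[
r\mapsto SP\big[E(u_a)+\ep\alpha\rho r+\ep^2\big(g(u_a+r)-g(u_a)\big)\big]
\]
has Lipschitz constant $O(\ep)$ on the ball $\|r\|_X\leq\delta$. Its unique fixed point $r_a$ in this ball is $O(\ep)$. It is real for real $a$, and it is holomorphic in $a$ as the uniform limit of the iterates. The function $u=u_a+r_a$ satisfies $PE(u)=0$ and \re{shape}. So Eq.~\re{F} holds for it with $\eta=O(\ep)$, and $E(u)=0$ if and only if all $F_h$ vanish.

For real $a$ this function is positive and belongs to $H^1$. Different vectors $a$ give different functions, because $\phi_k$ decays more slowly than $e^{-\gamma x}$. Conversely, the solutions in the subsequences of Section III~C have $\|u-u_a\|_X\to0$ by \re{eta}, so they coincide with $u_a+r_a$. It remains to count the real zeros of $F$.

In each case below, a rescaling of $F$ equals a fixed map up to $O(\ep)$, uniformly on complex neighborhoods. By Cauchy's estimates the convergence holds in $C^1$. Near each nondegenerate real zero of the limit map there is then exactly one real zero of $F$, at distance $O(\ep)$.

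\textit{Case (b).} Put $a=\ep A$ and $g_0=g(\phi(0))=-\phi''(0)>0$. Then
\[
\frac{F_h}{g_0\ep^2}=\int_Kh+\sum w_k\Big(\tfrac12j_kA_k^2-b_kA_k\Big)+O(\ep).
\]
The zeros of the limit are the quadrature vectors. A vector $v$ is in the kernel of its derivative if $\sum w_k(j_kA_k-b_k)v_k=0$ for all $h$. By \re{sym} this means that $v\in J$ and that $v$ is in the kernel of $Q_A$. So all zeros are nondegenerate, and B\'ezout's theorem bounds their number by $2^{N-1}$.

\textit{Case (a).} In the variables \re{par},
\be\label{Fa}
\frac{F_h}{\ep}=\phi'(s)\sum w_k(\sigma_kb_k-j_k\ell_k)+\alpha\phi(s)\int\rho h+O(\ep).
\ee
For $h=1$ the limit is $\phi(s)(\alpha-\sigma\cdot w\tanh\nu s)$, which has a simple zero at $s_0$. For $h$ in a complement of the constants we get an invertible linear system for $\ell_2,\dots,\ell_N$. The limit map thus has exactly one zero, and it is nondegenerate.

\textit{Case (c).} By \re{sym}, the limit of the equations \re{Fa} is now $\sum w_kj_k(b_k(h_\sigma)-\ell_k)=0$ for all $j\in J$. This gives $\ell_k=b_k(h_\sigma)-b_1(h_\sigma)$. For $h=1$ we go to the next order in Eq.~\re{F}:
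\[
\frac{F_1}{\ep^2}=g(\phi(s))\Big(|K|-\sum w_k\sigma_k\ell_k\Big)+O(\ep).
\]
At the above $\ell$ the limit equals $\kappa_\sigma g(\phi(s))$, which has a simple zero at $s_*$. Again the limit map has one zero, and it is nondegenerate.

We have now constructed all the listed solutions. Suppose that other positive solutions existed along a sequence $\ep\to0$. By Section III~C, along a subsequence their parameters $A$ or $(s,\ell)$ would converge to a zero of the corresponding limit map. This contradicts local uniqueness, so the list is complete.

\subsection{Morse indices}

Let $u$ be a listed solution and $\Phi$ its limit. The quadratic form of $L_+/\ep$ is $q_\ep=\|\cdot\|_\ep^2-B_\ep$, where
\[
\|\zeta\|_\ep^2=\frac1\ep\int\big(|\nabla\zeta|^2+\ep^2\zeta^2\big),\qquad B_\ep(\zeta)=\int\big(\alpha\rho+\ep pu^{p-1}\big)\zeta^2 .
\]
On the graph we take $H^1$ functions $z$ that are continuous at the vertex, and $q_0=\|\cdot\|_0^2-B_0$ with
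\[
\|z\|_0^2=\sum w_k\int_0^\infty(z_k'^2+z_k^2)\,dt,\qquad B_0(z)=\alpha z(0)^2+p\sum w_k\int_0^\infty\Phi_k^{p-1}z_k^2\,dt .
\]
Let $n_0$ be the index of $q_0$ and $Z$ its kernel.

\textit{The graph form.} For completeness we compute $n_0$ and $Z$ for arbitrary widths (cf.\ \cite{Kairzhan,KP1,KP2}). Let $\Phi_k=\phi(t+\sigma_ks)$ with $s>0$. The function $z^\sigma_k=\sigma_k\Phi_k'$ solves the linearized equation on each bond and has the nonzero vertex value $\phi'(s)$. It spans a $q_0$-orthogonal complement to the functions that vanish at the vertex. On those functions $q_0$ is nondegenerate of index $n_\sigma$ by Sturm's theorem, since $\Phi_k'$ has one positive zero if $\sigma_k=-1$ and none otherwise. Furthermore,
\[
q_0(z^\sigma)=-(\sigma\cdot w)\phi'(s)\phi''(s)-\alpha\phi'(s)^2=-\alpha\nu\,\phi(s)^2\,{\rm sech}^2\nu s .
\]
In case (a), therefore, $Z=0$ and $n_0$ is the index stated in the Theorem. In case (c), $n_0=n_\sigma$ and $Z=\mathbb Rz^\sigma$.

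In case (b), $q_0$ is nonnegative on functions that vanish at the vertex, while $q_0(\Phi)<0$. So $n_0=1$. Solving the linearized equation on each bond gives $Z=\{(j_k\phi')_k:\ j\in J\}$.

\textit{Spectral convergence.} Put $\hat\zeta_k(t)=\bar\zeta|_{\Pi_k}(t/\ep)$. If $\|\zeta\|_\ep$ is bounded, then along a subsequence $\hat\zeta$ converges weakly in $H^1$ to some $z$ with $\|z\|_0\leq\liminf\|\zeta\|_\ep$. By \re{poinc}, \re{shape} and the decay of $\phi$, the function $z$ is continuous at the vertex and $B_\ep(\zeta)\to B_0(z)$. Conversely, a graph function $z$ lifts to the function equal to $z_k(\ep x)$ on $\Pi_k$ and to $z(0)$ on $K$, and both forms converge on this lift.

The forms $B_\ep$ and $B_0$ are compact relative to the norms, so their positive eigenvalues are given by the max-min principle. Lifts show that the $n$th eigenvalue of $B_\ep$ is asymptotically at least that of $B_0$. Weak limits of the first $n$ orthonormal eigenfunctions give the opposite inequality. These limits are linearly independent whenever the limiting eigenvalues are positive, because $B_0$ is then positive definite in their coefficients.

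Hence the operator that represents $q_\ep$ in the norm $\|\cdot\|_\ep$ has $n_0$ eigenvalues below a fixed negative number and $\dim Z$ eigenvalues that tend to zero. The rest of its spectrum lies above a fixed positive number. This settles case (a).

\textit{The small eigenvalues.} Let $\alpha=0$. We construct functions $\zeta$ that depend linearly on $z\in Z$ and, for $\|z\|_0=1$, satisfy
\be\label{quasi}
\|\zeta\|_\ep\to1,\qquad |q_\ep(\zeta,\xi)|\leq C\ep\|\xi\|_\ep\ \text{ for all }\xi,\qquad q_\ep(\zeta)=\ep Q(z)+O(\ep^2),
\ee
with a nondegenerate form $Q$. By the spectral gap, projection onto the eigenspaces of the small eigenvalues changes $\zeta$ by $O(\ep)$ and $q_\ep(\zeta)$ by $O(\ep^2)$. It then follows that $u$ is nondegenerate, of index $n_0+n(Q)$.

Take $h\in\cH$, a constant $\lambda$, and smooth decaying functions $f_k(t)$ with $f_k(0)=\lambda+\ep b_k$. Define $\zeta\in H^1(\Omega)$ by
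\[
\zeta=\lambda+\ep h\ \text{ on }K,\qquad \zeta=f_k(\ep x)+\ep h^\perp\ \text{ on }\Pi_k .
\]
Since $h$ is harmonic, $\int_K\nabla h\cdot\nabla\xi+\sum\int_{\Pi_k}\nabla h^\perp\cdot\nabla\xi=\sum w_kj_k\hat\xi_k(0)$. From \re{shape} and $\phi_k\geq\phi(a_k)e^{-\ep x}$ we have $|g'(u)-g'(\phi_k)|\leq C\ep e^{-\gamma x/2}$. With $L_k=-\partial_t^2-g'(\phi(t+a_k))$, integration by parts and \re{poinc} give
\be\label{form}
q_\ep(\zeta,\xi)=\sum_kw_k\Big[\int_0^\infty(L_kf_k)\hat\xi_k\,dt+\big(j_k-f_k'(0)\big)\hat\xi_k(0)\Big]-\ep\lambda g'(\phi(a_1))\int_K\xi+O(\ep^2)\|\xi\|_\ep .
\ee
We choose
\[
f_k=y_k+\big(\lambda+\ep b_k-y_k(0)\big)(1-\chi),
\]
where $y_k$ is a multiple of $\phi'(t+a_k)$. Then $L_ky_k=0$ and $\int_0^\infty y_kL_k(1-\chi)\,dt=-y_k'(0)$.

In case (b) take $\lambda=0$, $h=h_j$ with $\int_Kh=0$, and $y_k=-j_k\phi'(t+a_k)/g_0$. Then $y_k(0)=\ep j_kA_k+O(\ep^2)$ and $y_k'(0)=j_k+O(\ep^2)$. Equation \re{form} gives \re{quasi} with
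\[
q_\ep(\zeta)=-\ep\sum w_kj_k(b_k-j_kA_k)+O(\ep^2)=\ep Q_A(j)+O(\ep^2).
\]

In case (c) take $h=0$, $\lambda=\phi'(s_*)$ and $y_k=\sigma_k\phi'(t+a_k)$. We have $s-s_*=O(\ep)$, $\phi''(s_*)=0$ and $\phi'''(s_*)=-(p-1)\lambda$. Therefore
\[
y_k(0)=\lambda+O(\ep^2),\qquad y_k'(0)=-(p-1)\lambda\sigma_k(s-s_*+\ep\ell_k)+O(\ep^2).
\]
Since $\sigma$ is balanced, Eq.~\re{form} gives \re{quasi} with
\[
q_\ep(\zeta)=\ep(p-1)\lambda^2\Big(\sum w_k\sigma_k\ell_k-|K|\Big)+O(\ep^2)=-\ep(p-1)\lambda^2\kappa_\sigma+O(\ep^2).
\]
This proves all the index formulas.

\subsection{Stability}

The operator $L_-$ is nonnegative, with the simple isolated ground state $u$. Let $Y$ be the $L^2$ orthogonal complement of $u$.

Suppose that the index is at least two, and consider the form $\langle L_+f,f\rangle+\lambda^2\langle L_-^{-1}f,f\rangle$ on $Y$. Its essential spectrum lies in $[\ep^2,\infty)$. The bottom of its spectrum is negative at $\lambda=0$. It is positive for large $\lambda$, because $L_+-L_-$ is bounded and $L_-+\lambda^2L_-^{-1}\geq2\lambda$. So the form has a kernel for some $\lambda>0$. This gives $L_-L_+f=-\lambda^2f$ with $f\ne0$, which is an exponentially growing mode of the linearized NLSE.

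Suppose now that $\alpha=0$, $p<5$ and the index is one. Then $n_0=1$ and the form $Q$ in \re{quasi} is positive. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product on the graph with weights $w_k$. The scaling derivative $\dot\Phi=\Phi/(p-1)+t\Phi'/2$ satisfies
\[
q_0(\dot\Phi,z)=-\langle\Phi,z\rangle,\qquad \langle\Phi,\dot\Phi\rangle=\Big(\frac1{p-1}-\frac14\Big)\langle\Phi,\Phi\rangle>0 .
\]
Thus $q_0(\dot\Phi)<0$, and $q_0$ is nonnegative on the orthogonal complement of $\Phi$, which contains $Z$. For a large fixed $\Lambda$, the form $q_0+\Lambda\langle\Phi,\cdot\rangle^2$ is therefore nonnegative with kernel $Z$.

The argument of Section III~E applies without change to $q_\ep(\zeta)+\Lambda(\ep\int u\zeta)^2$. Since $Z$ is orthogonal to $\Phi$, the functions in \re{quasi} have $\ep\int u\zeta=O(\ep)$, so $Q$ is unchanged. The modified form is thus positive definite, and both $L_+$ and $L_-$ are $H^1$-coercive on $Y$. This is the standard sufficient condition for a strict constrained local minimum modulo phase and for orbital stability \cite{GSS}. The Theorem is proved.

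\section{Standing waves in Y-junctions and crosses}

In this section $\alpha=0$, all $w_k=1$, and $\ep$ is small.

\textit{Harmonic functions of regular junctions.} Let $K$ be the regular $N$-gon with unit side and inradius $R_N$, with a bond attached to each side. The Schwarz--Christoffel map of the unit disc onto $\Omega$ is given by
\[
f'(z)=\frac N\pi\,\frac{\big((1+z^N)/2\big)^{1-2/N}}{1-z^N},\qquad f(0)=0,
\]
and the $N$th roots of unity $z_k$ correspond to the ends of the bonds. For $0<z<1$ the substitution $T=4z^N/(1+z^N)^2$ gives
\[
f(z)=\frac1{2\pi}\int_0^T\frac{\tau^{1/N-1}}{1-\tau}\,d\tau=-\frac1\pi\ln\frac{N(1-z)}2+\frac{I_N}{2\pi}+o(1)\qquad(z\to1).
\]
Here $I_N=\int_0^1(\tau^{1/N-1}-1)(1-\tau)^{-1}d\tau$. Gauss's values of the digamma function give $I_3=\frac{\pi}{2\sqrt3}+\frac32\ln3$ and $I_4=\frac\pi2+3\ln2$. In the disc, $h_j=-\pi^{-1}\sum j_l\ln|z-z_l|$. On the bond along the positive axis, $x={\rm Re}\,f-R_N$. Therefore
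\be\label{b}
b_k=\Big(R_N+\frac1\pi\ln\frac N2-\frac{I_N}{2\pi}\Big)j_k-\frac1\pi\sum_{l\neq k}j_l\ln|z_k-z_l| .
\ee

\textit{Symmetric Y-junctions.} Let $N=3$, and let $\Omega$ and $K$ be invariant under rotation by $2\pi/3$ but otherwise arbitrary. There are no balanced $\sigma$. Normalize $h_j$ by $\sum b_k=0$. The map $j\mapsto b$ is symmetric by \re{sym} and commutes with the rotation, so $b=rj$ for a number $r$. The linear functional $j\mapsto\int_Kh_j$ is rotation invariant and hence zero. Put
\[
\beta=|K|/3-r .
\]
This number does not change when the origins of the three bonds are moved outward by the same distance.

Equation \re{quad} says that $(A_k-r)^2$ is independent of $k$ and that $\sum(A_k-r)=3\beta$. Also $Q_A(j)=\sum(A_k-r)j_k^2$. For $\beta\neq0$ there are four quadrature vectors. The first has $A_k-r=\beta$ and $Q_A=\beta|j|^2$. The others are the permutations of $(A_k-r)_k=3\beta(1,1,-1)$, for which $Q_A=-6\beta j_1j_2$.

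Hence \emph{for $\beta\ne0$ there are exactly four positive solutions}, whereas the metric graph has one. Three of them have index two. The symmetric one has index one if $\beta>0$ and index three if $\beta<0$.

For the regular junction $\Omega_Y$ we have $R_3=1/(2\sqrt3)$ and $|K|/3=1/(4\sqrt3)$. Equation \re{b} gives
\[
\beta_Y=-\frac1{4\pi}\ln\frac{27}{16}<0 .
\]
All four standing waves on $\Omega_Y$ are therefore linearly unstable.

\textit{Stabilization by enlarging the vertex.} Let $\Omega\supset\Omega_Y$ be a symmetric junction that coincides with $\Omega_Y$ outside a bounded set. Use the same origins on the bonds for both domains. Let $h$ and $h^Y$ be their harmonic functions with the same slopes $j$, and extend $\nabla h^Y$ by zero. By Green's formula, the integrals of $|\nabla h|^2$ and of $\nabla h\cdot\nabla h^Y$ over $\{x<L\}$ both equal $(L+r)|j|^2+o(1)$. The integral of $|\nabla h^Y|^2$ equals $(L+r_Y)|j|^2+o(1)$. Thus
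\[
0\leq\int_\Omega|\nabla h-\nabla h^Y|^2=(r_Y-r)|j|^2,
\]
which is Rayleigh's monotonicity law. It follows that $\beta\geq\beta_Y+|\Omega\setminus\Omega_Y|/3$. So $\beta>0$ whenever
\be
|\Omega\setminus\Omega_Y|>\frac3{4\pi}\ln\frac{27}{16}=0.1249\ldots
\ee
An added area of one eighth of the squared bond width suffices. An example is the union of $\Omega_Y$ with the concentric unit disc, which adds an area greater than $\pi-3$.

For such junctions and $1<p<5$, \emph{the symmetric standing wave is orbitally stable for all small $\ep$}. Its limit, the half-soliton on the Kirchhoff star graph, is unstable for $2\leq p<5$ \cite{KP1}. In particular, for the cubic NLSE the fat graph and the metric graph have opposite stability properties.

\textit{The cross.} Let $N=4$ and let $K$ be the unit square. With the bonds numbered cyclically, the balanced vectors are $\pm\sigma^1,\pm\sigma^2,\pm\sigma^3$, where
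\[
\sigma^1=(1,1,-1,-1),\qquad\sigma^2=(1,-1,-1,1),\qquad\sigma^3=(1,-1,1,-1).
\]
Equation \re{b} gives $b(h_{\sigma^i})=\frac14(1-\kappa_i)\sigma^i$, where $\kappa_i=\kappa_{\pm\sigma^i}$ are
\[
\kappa_1=\kappa_2=-\frac{2\ln2}\pi,\qquad\kappa_3=\frac{2\ln2}\pi .
\]
As before, $\int_Kh_j=0$ by symmetry. Write $A=\frac14(1,1,1,1)+\sum m_i\sigma^i$. Then Eq.~\re{quad} becomes
\[
\kappa_1m_1+4m_2m_3=\kappa_2m_2+4m_1m_3=\kappa_3m_3+4m_1m_2=0 .
\]
All three numbers $\kappa_im_i^2$ equal $-4m_1m_2m_3$. The $\kappa_i$ do not all have the same sign, so $m=0$. At this quadrature vector, $Q_A={\rm diag}(\kappa_1,\kappa_2,\kappa_3)$ in the basis $\sigma^i$.

Hence \emph{for every $p>1$ the thin cross carries exactly seven positive solutions, and all are linearly unstable}. Four have their peaks on two adjacent bonds and have index two. Two have their peaks on opposite bonds and have index three. The seventh is the only one with the full symmetry of the cross, so it is the solution constructed in Ref.~\cite{Shakarov}. It is nondegenerate and has index three.

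\section{Conclusions}

We have classified the positive standing waves of the focusing NLSE on thin fat star graphs, together with all uniformly bounded complex ones, and found their Morse indices. For nonzero coupling this turns the conditional limit of Ref.~\cite{SBM} into a one-to-one correspondence with error $O(\ep)$.

For Kirchhoff coupling the metric graph alone does not determine the answer. Each continuous family of shifted states leaves a single wave, with the vertex at the inflection point of the soliton. The half-soliton gives one wave for each quadrature vector of the junction. These rules do not depend on the power or on the frequency, and they show that the shape of a junction can stabilize a wave without any trapping potential.

We have not treated the finitely many thresholds $\alpha=\sigma\cdot w\neq0$, or junctions at which some $Q_A$ or $\kappa_\sigma$ degenerates. A condition of the latter kind is needed for a finite count: the straight strip has $\kappa_\sigma=0$ and carries a continuum of translated solitons.

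\end{document}
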